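\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\area}{area}

\title{Nonnegative scalar curvature on tame contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete metrics of nonnegative scalar curvature on interiors of compact manifolds, with no assumption on the decay of the curvature or on the geometry at infinity. In dimensions four through seven, we show that such a metric forces the boundary to have zero simplicial volume. We then consider sufficiently connected, compact, contractible manifolds of dimension five, six or seven. Here the interior is Euclidean unless the boundary is rationally essential with zero simplicial volume. This exception cannot occur if the boundary has hyperbolic fundamental group, or if the scalar curvature is uniformly positive. The result extends a five-dimensional theorem of Sweeney, and we show that his connectivity hypothesis cannot be removed.
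\end{abstract}
\maketitle

\section{Introduction}

Every open manifold\footnote{Manifolds are smooth. An open manifold is connected, noncompact and without boundary. It is \emph{tame} if it is the interior of a compact manifold with boundary.} carries incomplete metrics of positive curvature. Topological restrictions must therefore come from completeness, and one expects to see them at infinity. Contractible manifolds are the natural test case: in dimension at least five, such a manifold is diffeomorphic to Euclidean space exactly when it is simply connected at infinity \cite{Stallings}. Two questions guide this paper.
\begin{enumerate}[label=\Roman*.]
\item Let $M^{n+1}$ be a tame contractible manifold with a complete metric of \emph{nonnegative} scalar curvature. When must $M$ be Euclidean?
\item Let $X^{n+1}$ be a compact manifold whose interior has such a metric. What can be said about $\partial X$?
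\end{enumerate}

In dimension three, You and Zhang \cite{YouZhang} proved that a complete contractible manifold with nonnegative scalar curvature is $\bR^3$, and that an open handlebody with such a metric has genus at most one. Chodosh, Lai and Xu \cite{CLX} had proved this assuming bounded geometry; see also Yan--Zhu \cite{YanZhu} and Lott \cite{Lott}.

In higher dimensions, the known rigidity theorems need a positive lower bound. Chodosh, M\'aximo and Mukherjee \cite{CMM} showed that a tame contractible $4$-manifold with a complete metric of uniformly positive scalar curvature is homeomorphic to $\bR^4$. Sweeney \cite[Theorem A]{Sweeney} showed that the interior of a compact contractible $5$-manifold $X$ with $\pi_3(X,\partial X)=0$ is diffeomorphic to $\bR^5$ if it has such a metric. By Wang and Zhu \cite{WangZhu}, a lower bound $C/r^2$ with $C>n/(n+1)$ is enough in both results. Sweeney \cite{Sweeney2} has also treated dimensions six and seven under bi-Ricci curvature conditions. Some topological hypothesis is needed: Deng \cite{Deng} constructed non-Euclidean contractible manifolds with complete metrics of positive scalar curvature in all dimensions at least four. In dimensions at least six the curvature can be made uniformly positive \cite{Deng,Sweeney2}.

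Our first result addresses Question I without a positive lower bound. Write $\|Y\|$ for the simplicial volume of a closed oriented $n$-manifold $Y$. Recall that $Y$ is \emph{rationally essential} if its fundamental class has nonzero image in $H_n(\pi_1(Y);\bQ)$.

\begin{mainthm}\label{A}
Let $n\in\{4,5,6\}$, and let $M$ be the interior of a compact, contractible $(n+1)$-manifold $X$ with $\pi_k(X,\partial X)=0$ for $3\le k\le n-1$. Suppose that $M$ has a complete metric whose scalar curvature is nonnegative outside a compact set. Then exactly one of the following holds.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $M$ is diffeomorphic to $\bR^{n+1}$.
\item $\partial X$ is rationally essential and $\|\partial X\|=0$.
\end{enumerate}
Moreover, \emph{(a)} holds in each of the following cases:
\begin{enumerate}[label=\emph{(\roman*)}]
\item the group $\pi_1(\partial X)$ is word hyperbolic;
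\item the scalar curvature is uniformly positive outside a compact set.
\end{enumerate}
\end{mainthm}

For $n=4$ the topological hypothesis is the one in \cite{Sweeney}, and case (ii) recovers the theorem proved there.

\begin{remark}\label{r:short}
One would like to know that (b) never occurs when $n=4$. We have not proved this. However, Gromov \cite[p.~232]{GromovAsymptotic} asked whether a closed aspherical manifold with zero simplicial volume must have zero Euler characteristic; the question is open \cite{BFR}. For even $n$, an instance of (b) with one-ended $\pi_1(\partial X)$ would answer it in the negative. An instance with virtually torsion-free $\pi_1(\partial X)$ would do so for aspherical Poincar\'e complexes. See Proposition~\ref{p:gromov}.
\end{remark}

The connectivity hypothesis cannot be dropped, even for uniformly positive scalar curvature. The five-dimensional case of the next statement appears to be new.

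\begin{prop}\label{p:example}
For each $n\ge4$ there is a compact, contractible $(n+1)$-manifold $X$, with $\pi_k(X,\partial X)=0$ for $3\le k\le n-2$, whose interior has a complete metric of uniformly positive scalar curvature and is not homeomorphic to $\bR^{n+1}$.
\end{prop}

The main step toward Theorem~\ref{A} is the following answer to Question~II. It assumes nothing about the inclusion $\partial X\to X$.

\begin{mainthm}\label{B}
Let $X^{n+1}$, $3\le n\le6$, be a compact, connected, oriented manifold with boundary. If the interior of $X$ has a complete metric whose scalar curvature is nonnegative outside a compact set, then every component of $\partial X$ has zero simplicial volume.
\end{mainthm}

In dimension four this has the following consequence for Question~I.

\begin{maincor}\label{C}
Let $M$ be the interior of a compact, contractible $4$-manifold $X$, and suppose that $M$ has a complete metric of nonnegative scalar curvature. Then the geometric decomposition of $\partial X$ has no hyperbolic piece. If $\pi_1(\partial X)$ contains no subgroup isomorphic to $\bZ^2$, then $M$ is homeomorphic to $\bR^4$.
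\end{maincor}

\begin{remark}
Theorem~\ref{B} yields tame contractible manifolds with no complete metric of nonnegative scalar curvature.

In dimension four, choose a knot that generates $\pi_1(\bS^1\times\bS^2)$ and has hyperbolic complement \cite{Myers}. Attaching a $2$-handle to $\bS^1\times D^3$ along it gives a Mazur manifold. By Thurston's Dehn filling theorem, its boundary is hyperbolic for all but finitely many framings.

In dimension five, take the aspherical homology $4$-spheres of Ratcliffe and Tschantz \cite{RT}. They are $2\pi$-fillings of a cusped hyperbolic manifold, so they have positive simplicial volume \cite{FM}. They bound contractible manifolds by \cite{Kervaire}, and these satisfy $\pi_3(X,\partial X)=0$.

All these compact manifolds have metrics of positive scalar curvature with mean convex boundary (see \cite{LM} and \cite[\S1]{Sweeney}), hence also with minimal boundary \cite{BH}. Chen \cite[\S1]{Chen} points out that, in dimension at least four, no manifold was known to have such a metric without its interior having a complete metric of positive scalar curvature.
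\end{remark}

Uniformly positive scalar curvature gives an exhaustion by domains whose boundaries admit positive scalar curvature \cite[\S3.7]{GromovFour}. This fails for nonnegative scalar curvature, as the flat manifold $T^{n-1}\times\bR^2$ shows. Our main geometric result is that it fails only by an arbitrarily small amount, measured in the scale-invariant norm. We write $R$ for scalar curvature and $R^-=\max\{-R,0\}$.

\begin{mainthm}\label{D}
Let $(M^{n+1},g)$, $3\le n\le6$, be a complete open manifold with $R_g\ge0$ outside a compact set. For every compact $K\subset M$ and every $\epsilon>0$, there is a compact smooth domain $U$ with $K\subset\Int U$, and a metric $\gamma$ on $\partial U$ conformal to the induced one, such that
\[
\int_{\partial U}(R_\gamma^-)^{n/2}\,dV_\gamma<\epsilon .
\]
\end{mainthm}

The hypersurface $\partial U$ is a weighted $\mu$-bubble in the sense of Gromov \cite{GromovFour} and Chodosh--Li \cite{CL}. Its prescribed mean curvature is usually built from a distance function. We build both it and the weight from a solution of $\Delta G=\delta^2G$. The stability inequality then loses only $O(\delta^2)$, and only on a set where $G$ is not too small. Since $\int G=O(\delta^{-2})$, the bubble has little area there. Harmonic functions also drive the three-dimensional arguments of \cite{YanZhu,YouZhang}, but in a different way: we need neither a monotonicity formula nor the Gauss--Bonnet theorem.

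\subsection{Closed manifolds and scalar curvature}
To pass from Theorem~\ref{D} to topology, we use two recent theorems about closed manifolds.

\begin{theorem}[{\cite{OAI1}}]\label{t:integral}
For each $n\ge3$ there is $a_n>0$ such that every closed, connected, oriented Riemannian $n$-manifold $(\Sigma,\gamma)$ satisfies
\[
\int_\Sigma(R_\gamma^-)^{n/2}\,dV_\gamma\ge a_n\|\Sigma\|.
\]
\end{theorem}

\begin{theorem}[{\cite{OAI2}}]\label{t:inessential}
A closed, connected, oriented manifold of dimension at least two with positive scalar curvature is not rationally essential.
\end{theorem}

Both are at present preprints, so we record where they are used. Theorem~\ref{t:integral} enters Theorem~\ref{B}, and through it Theorem~\ref{A}. For $n=3$ it already follows from Perelman's work (see \cite[\S93]{KL}). Theorem~\ref{t:inessential} is used only for case (ii) of Theorem~\ref{A}. Thus Theorem~\ref{D}, Corollary~\ref{C} and Proposition~\ref{p:example} are independent of \cite{OAI1,OAI2}.

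\bigskip

Section~\ref{s:prelim} treats homology spheres with highly connected universal cover, and then weighted $\mu$-bubbles. Section~\ref{s:proofs} proves Theorem~\ref{D} and deduces the other results.

\section{Preliminaries}\label{s:prelim}

\subsection{Algebraic Topology}
Let $X^{n+1}$ be compact and contractible. By Lefschetz duality $\partial X$ is an integral homology sphere, and $\pi_{k}(X,\partial X)\cong\pi_{k-1}(\partial X)$ for $k\ge2$. The hypothesis of Theorem~\ref{A} thus says that the universal cover of $\partial X$ is $(n-2)$-connected.

Throughout this subsection, $Y$ is a closed oriented $n$-manifold, $n\ge4$, whose universal cover $\widetilde Y$ is $(n-2)$-connected. We put $\Gamma=\pi_1(Y)$. The classifying map $c\colon Y\to B\Gamma$ is $(n-1)$-connected. Hence, for all local coefficients, it induces isomorphisms on $H_k$ and $H^k$ for $k\le n-2$, and an injection on $H^{n-1}$.

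Suppose that $\Gamma$ is infinite, with space of ends $\cE$. Then $H_n(\widetilde Y)=0$, and Poincar\'e duality gives isomorphisms of $\Gamma$-modules
\begin{equation}\label{e:Pi}
\Pi:=H_{n-1}(\widetilde Y;\bZ)\cong H^1_c(\widetilde Y;\bZ)\cong C(\cE,\bZ)/\bZ .
\end{equation}
Here $C(\cE,\bZ)$ denotes the locally constant functions. In particular, $Y$ is aspherical if $\Gamma$ has one end.

\begin{lemma}\label{l:vfree}
If $Y$ is not rationally essential, then $\Gamma$ acts properly and cocompactly on a locally finite tree. In particular, $\Gamma$ is virtually free.
\end{lemma}

\begin{proof}
Let $L$ be a $\bQ\Gamma$-module. The composition
\[
H^2(\Gamma;L)\xrightarrow{\ c^*\ }H^2(Y;L)\xrightarrow{\ \cap[Y]\ }H_{n-2}(Y;L)\xrightarrow{\ c_*\ }H_{n-2}(\Gamma;L)
\]
is an isomorphism. It equals the cap product with the torsion class $c_*[Y]$, so it is zero. Thus $\Gamma$ has cohomological dimension at most one over $\bQ$. By Dunwoody \cite{Dunwoody}, it is the fundamental group of a finite graph of finite groups.
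\end{proof}

In the next proof, the even case is the Euler characteristic argument of \cite{Sweeney}. The treatment of torsion in the odd case follows ideas of Crisp \cite{Crisp}; see also \cite{BBH}.

\begin{prop}\label{p:sphere}
If $Y$ is an integral homology sphere and is not rationally essential, then $\Gamma$ is trivial.
\end{prop}

\begin{proof}
Let $T$ be the tree given by Lemma~\ref{l:vfree}.

\smallskip\noindent\textsc{Case 1:} $n$ is even. Choose a cover $Y'\to Y$ of finite degree $d$ whose fundamental group is free, of rank $m\ge0$. Then $b_1(Y')=b_{n-1}(Y')=m$ and $b_k(Y')=0$ for $2\le k\le n-2$. So $2d=\chi(Y')=2-2m$, which gives $d=1$ and $m=0$.

\smallskip\noindent\textsc{Case 2:} $n$ is odd, so $n\ge5$. We claim that every finite subgroup of $\Gamma$ has periodic cohomology, and that every subgroup of prime order has finite normalizer. If $\Gamma$ is finite, this holds because $\Gamma$ acts freely on the homotopy sphere $\widetilde Y$.

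Suppose that $\Gamma$ is infinite, and let $F\le\Gamma$ be finite. The cellular chain complex $C_*$ of $\widetilde Y$ is free over $\bZ F$. Writing $Z_{n-1}$ for the cycles, we have exact sequences
\[
0\to Z_{n-1}\to C_{n-1}\to\dots\to C_0\to\bZ\to0,\qquad 0\to C_n\to Z_{n-1}\to\Pi\to0 .
\]
Dimension shifting in Tate cohomology gives
\begin{equation}\label{e:tate}
\widehat H^n(F;\Pi)\cong\widehat H^0(F;\bZ)=\bZ/|F| .
\end{equation}
The $F$-module $C(\cE,\bZ)$ is a direct limit of permutation modules, indexed by the finite $F$-invariant clopen partitions of $\cE$.

Suppose that $F$ has prime order and fixes an end. Evaluation at that end and \eqref{e:Pi} make $\Pi$ a direct summand of $C(\cE,\bZ)$. Permutation modules over a cyclic group have no Tate cohomology in odd degrees, so this contradicts \eqref{e:tate}. Hence a subgroup of prime order fixes no end. Its fixed subtree in $T$ is then finite, and so is its normalizer.

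It follows that every finite subgroup $F$ acts freely on $\cE$. For fine partitions the permutation modules above are then free, so $C(\cE,\bZ)$ has trivial Tate cohomology. By \eqref{e:Pi} and \eqref{e:tate}, $\widehat H^{n+1}(F;\bZ)\cong\bZ/|F|$. Thus $F$ has periodic cohomology \cite[VI.9.1]{Brown}, which proves the claim.

Now assume that $\Gamma\ne1$. As $\Gamma$ is perfect it is not free, so it has torsion. Let $p$ be the smallest prime that is the order of an element of $\Gamma$. By the claim, $\Gamma$ contains no $(\bZ/p)^2$. Its Farrell cohomology therefore satisfies \cite[X.7.4]{Brown}
\[
\widehat H^4(\Gamma;\bZ)_{(p)}\cong\prod_F\widehat H^4(N_\Gamma(F);\bZ)_{(p)},
\]
where $F$ runs over the conjugacy classes of subgroups of order $p$. Each $N_\Gamma(F)$ is a finite group with periodic cohomology, and $p$ is the smallest prime dividing its order. Its $p$-period divides $4$ by \cite{Swan}: for $p=2$ the period is $2$ or $4$, while for odd $p$ it is twice the order of a subquotient whose order divides $p-1$, hence is $2$. So every factor is nonzero.

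Farrell cohomology of a virtually free group agrees with ordinary cohomology in degree $4$. Hence $H^4(\Gamma;\bZ)\ne0$. But this group injects into $H^4(Y;\bZ)=0$, a contradiction.
\end{proof}

The next statement justifies Remark~\ref{r:short}. It is not used elsewhere.

\begin{prop}\label{p:gromov}
Suppose that $n$ is even, that $Y$ is a rationally essential integral homology sphere, and that $\|Y\|=0$. If $\Gamma$ has one end, then $Y$ is aspherical with $\chi(Y)=2$. If $\Gamma$ is virtually torsion-free, then there is an aspherical Poincar\'e $n$-complex with zero simplicial volume and positive Euler characteristic.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{e:Pi}. For the second, note that $\Gamma$ is infinite. Let $Y'$ be a finite cover with torsion-free fundamental group, so that $\chi(Y')\ge2$ and $\|Y'\|=0$. By \cite{BBH}, $Y'$ is homotopy equivalent to a connected sum of Poincar\'e complexes $Y_i$ with $(n-2)$-connected universal covers and nontrivial, freely indecomposable fundamental groups. By Stallings' theorem on ends, each $\pi_1(Y_i)$ is infinite cyclic or one-ended. In the first case $\chi(Y_i)=0$, and in the second $Y_i$ is aspherical. Since $\sum_i(\chi(Y_i)-2)=\chi(Y')-2\ge0$, some $Y_i$ has $\chi(Y_i)\ge2$. It receives a degree one map from $Y'$, so its simplicial volume is zero.
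\end{proof}

\subsection{Riemannian Geometry}
For a hypersurface with unit normal $\nu$, we write $A=\nabla\nu$ for the second fundamental form and $H$ for its trace. We begin with a conformal deformation.

\begin{lemma}\label{l:conformal}
Let $(\Sigma^n,g)$, $n\ge3$, be closed and possibly disconnected, and let $V\ge0$ be smooth. Suppose that
\[
\int_\Sigma4|\nabla\varphi|^2+(R_g+V)\varphi^2\ge0\qquad\text{for all }\varphi\in C^\infty(\Sigma).
\]
Then some metric $\gamma$ conformal to $g$ satisfies $\int_\Sigma(R_\gamma^-)^{n/2}dV_\gamma\le\int_\Sigma V^{n/2}dV_g$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected. Since $\frac{4(n-1)}{n-2}\ge4$, the operator $-\frac{4(n-1)}{n-2}\Delta+R_g+V$ has first eigenvalue $\lambda\ge0$. Let $v>0$ be a first eigenfunction, and put $\gamma=v^{4/(n-2)}g$. Then $R_\gamma=v^{-4/(n-2)}(\lambda-V)$ and $dV_\gamma=v^{2n/(n-2)}dV_g$, which gives the inequality.
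\end{proof}

\subsubsection{Weighted $\mu$-Bubbles}
Let $(N^{n+1},g)$, $2\le n\le6$, be compact with $\partial N=\partial_-N\sqcup\partial_+N$. Let the unit normal $\nu$ point into $N$ along $\partial_-N$ and out of $N$ along $\partial_+N$. Fix smooth functions $G>0$ and $h$ on $N$. Call a Caccioppoli set $\Omega\subset N$ \emph{admissible} if it contains a neighborhood of $\partial_-N$ and misses a neighborhood of $\partial_+N$. For such a set put
\[
\cA(\Omega)=\int_{\partial^*\Omega\cap\Int N}G-\int_\Omega hG .
\]

\begin{prop}\label{p:exist}
Suppose that $H+\partial_\nu\log G<h$ on $\partial_-N$ and $H+\partial_\nu\log G>h$ on $\partial_+N$. Then $\cA$ has an admissible minimizer $\Omega$, and $\Sigma=\partial\Omega\cap\Int N$ is a smooth closed hypersurface.
\end{prop}

For $G=1$ this is the standard existence and regularity theorem for $\mu$-bubbles; see \cite[\S4]{Rade}, and also \cite{Zhu,CL}. The general case is the unweighted one for the metric $G^{2/n}g$ and the function $G^{-1/n}h$.

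The stability inequality involves Perelman's weighted scalar curvature \cite[\S1.3]{Perelman}. We include the computation because the constants matter.

\begin{lemma}\label{l:stable}
With $\Sigma$ as in Proposition~\ref{p:exist}, every $\varphi\in C^\infty(\Sigma)$ satisfies
\[
\int_\Sigma4|\nabla_\Sigma\varphi|^2+R_\Sigma\varphi^2\ge\int_\Sigma Q\varphi^2,
\]
where
\[
Q=R_g-\frac{2\Delta G}{G}+|\nabla\log G|^2+h^2-2|\nabla h| .
\]
\end{lemma}

\begin{proof}
Put $u=\log G$, and let $\nu$ point out of $\Omega$. The first variation gives $H+u_\nu=h$. The second variation with normal speed $\zeta$ gives
\[
\int_\Sigma G\Big(|\nabla_\Sigma\zeta|^2-\big(|A|^2+\Ric(\nu,\nu)-\nabla^2u(\nu,\nu)+h_\nu\big)\zeta^2\Big)\ge0 .
\]
We have
\[
2\Ric(\nu,\nu)=R_g-R_\Sigma+H^2-|A|^2,\qquad \nabla^2u(\nu,\nu)=\Delta u-\Delta_\Sigma u-Hu_\nu .
\]
Since $-2\Delta u-|\nabla u|^2=-2\Delta G/G+|\nabla u|^2$ and $(H+u_\nu)^2=h^2$, it follows that
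\[
2\big(|A|^2+\Ric(\nu,\nu)-\nabla^2u(\nu,\nu)+h_\nu\big)\ge Q-R_\Sigma+2\Delta_\Sigma u+|\nabla_\Sigma u|^2 .
\]
Take $\zeta=G^{-1/2}\varphi$ and integrate by parts:
\begin{align*}
\int_\Sigma(Q-R_\Sigma)\varphi^2
&\le\int_\Sigma2\big|\nabla_\Sigma\varphi-\tfrac12\varphi\nabla_\Sigma u\big|^2+4\varphi\langle\nabla_\Sigma\varphi,\nabla_\Sigma u\rangle-\varphi^2|\nabla_\Sigma u|^2\\
&=\int_\Sigma4|\nabla_\Sigma\varphi|^2-2\big|\nabla_\Sigma\varphi-\tfrac12\varphi\nabla_\Sigma u\big|^2 .\qedhere
\end{align*}
\end{proof}

\section{Proofs of Main Results}\label{s:proofs}

We start with the exhaustion, from which the theorems follow.

\begin{proof}[Proof of Theorem~\ref{D}]
Enlarge $K$ so that it is a nonempty compact smooth domain and $R_g\ge0$ on $M\setminus\Int K$. Along $\partial K$, let $\nu$ point out of $K$. By completeness, there is a smooth proper function $r\colon M\to[0,\infty)$ with $r=0$ on $K$ and $|\nabla r|\le1$. Fix $\eta\in C_c^\infty(M)$ with $\eta=1$ on $K$, and put
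\[
\Lambda=1+\max_{\partial K}|H|,\qquad C_0=\int_M|\nabla\eta|^2+\eta^2 .
\]
Let $0<\delta<1/100$. Below, $C$ denotes constants that depend only on $\Lambda$, $C_0$ and $n$.

\smallskip\noindent\textsc{Step 1:} \emph{The weight.}
Define $r_0>0$ by $\Lambda e^{-2\delta r_0/3}=5\delta$, and choose a regular value $r_1>r_0+10/\delta$ of $r$. Let $D$ be a compact connected smooth domain whose interior contains $\{r\le r_1\}$ and the support of $\eta$. On $E=D\setminus\Int K$, solve
\[
\Delta G=\delta^2G,\qquad G=1\text{ on }\partial K,\qquad G=0\text{ on }\partial D .
\]
Every component of $E$ meets $\partial K$. By the maximum principle, $0<G\le1$ on $E\setminus\partial D$, and $\partial_\nu G\le0$ on $\partial K$.

The function $G$ minimizes $\int_E|\nabla G|^2+\delta^2G^2$ for its boundary values. Comparing with $\eta$ bounds its flux:
\[
J:=-\int_{\partial K}\partial_\nu G=\int_E|\nabla G|^2+\delta^2G^2\le C_0 .
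\]
The outward derivative of $G$ on $\partial D$ is nonpositive, so integrating the equation gives
\begin{equation}\label{e:mass}
\int_EG\le J\delta^{-2}\le C_0\delta^{-2}.
\end{equation}
Put $\tau=(5\delta/\Lambda)^{3/2}<1$. Testing the equation with $\max\{\log(G/\tau),0\}$ gives
\[
\int_{\{G>\tau\}}\frac{|\nabla G|^2}{G}\le J\log\frac1\tau .
\]
By the Cauchy--Schwarz inequality and \eqref{e:mass},
\begin{equation}\label{e:grad}
\int_{\{G>\tau\}}|\nabla G|\le C_0\,\delta^{-1}\sqrt{\log(1/\tau)} .
\end{equation}

\smallskip\noindent\textsc{Step 2:} \emph{The bubble.}
Choose a smooth function $\psi\colon[0,r_1)\to[10\delta,\infty)$ such that
\[
\psi=10\delta\text{ on }[0,r_0],\qquad0\le\psi'\le\frac{\psi^2}{100},\qquad\lim_{t\to r_1}\psi(t)=\infty .
\]
This is possible because $r_1-r_0>10/\delta$: the function $1/\psi$ has to fall from $1/(10\delta)$ to $0$ with slope at least $-1/100$. We write $\psi$ for $\psi\circ r$ as well. On $\{r<r_1\}\setminus\Int K$ define
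\[
w=\Lambda\,(Ge^{-\delta r})^{2/3},\qquad h=w-\psi .
\]
Note that
\begin{equation}\label{e:dw}
|\nabla w|\le\tfrac23\,w\,\big(|\nabla\log G|+\delta\big).
\end{equation}

On $\partial K$ we have $h=\Lambda-10\delta>H\ge H+\partial_\nu\log G$. As $t\to r_1$, the quantity $H+\partial_\nu\log G$ stays bounded on the level sets $\{r=t\}$, while $h\to-\infty$ on them. So for $t<r_1$ close to $r_1$, Proposition~\ref{p:exist} applies to $N=\{r\le t\}\setminus\Int K$ with $\partial_-N=\partial K$. Let $\Omega$ be the minimizer, let $\Sigma=\partial\Omega\cap\Int N$, and put $U=K\cup\overline\Omega$. Then $U$ is a compact smooth domain with $K\subset\Int U$ and $\partial U=\Sigma$.

\smallskip\noindent\textsc{Step 3:} \emph{The curvature loss.}
Let $Z=\{x\in N:5\delta\le w(x)\le40\delta\}$. We claim that the function $Q$ of Lemma~\ref{l:stable} satisfies
\begin{equation}\label{e:Q}
Q\ge-200\,\delta^2\,\mathbf 1_Z\quad\text{on }N.
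\end{equation}
Using $R_g\ge0$, the equation for $G$, and \eqref{e:dw}, we get
\begin{align*}
Q&\ge-2\delta^2+|\nabla\log G|^2+(w-\psi)^2-\tfrac43w|\nabla\log G|-\tfrac43w\delta-\tfrac1{50}\psi^2\\
&\ge(w-\psi)^2-\tfrac49w^2-\tfrac2{15}w\psi-\tfrac1{25}\psi^2 .
\end{align*}
In the second line we completed the square in $|\nabla\log G|$ and used $\delta\le\psi/10$. The last expression equals $\psi^2q(w/\psi)$, where
\[
q(x)=\tfrac59x^2-\tfrac{32}{15}x+\tfrac{24}{25}.
\]
This polynomial is positive for $x\le\frac12$ and for $x\ge4$, and it is at least $-2$ everywhere. Where $r>r_0$, we have $w<5\delta\le\psi/2$ because $G\le1$, and so $Q\ge0$. Where $r\le r_0$, we have $\psi=10\delta$. There $Q\ge0$ off $Z$ and $Q\ge-200\delta^2$ on $Z$. This proves \eqref{e:Q}.

\smallskip\noindent\textsc{Step 4:} \emph{The area of $\Sigma\cap Z$.}
Let $s\in(40\delta,80\delta)$ be a regular value of both $w$ and $w|_\Sigma$. Since $w=\Lambda>s$ on $\partial K$, the set $\Omega\cap\{w>s\}$ is admissible. Comparing it with $\Omega$ gives
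\[
\int_{\Sigma\cap\{w<s\}}G\le\int_{\Omega\cap\{w=s\}}G+\int_{\Omega\cap\{w<s\}}hG\le\int_{N\cap\{w=s\}}G+80\delta\int_EG ,
\]
because $h<w$. We average over $s\in(40\delta,80\delta)$ and use the coarea formula. On $\{w\ge5\delta\}$ we have $G\ge(w/\Lambda)^{3/2}\ge\tau$, with $G>\tau$ where $w>5\delta$. Hence, by \eqref{e:dw},
\begin{align*}
\tau\area(\Sigma\cap Z)
&\le\frac1{40\delta}\int_{N\cap\{40\delta<w<80\delta\}}G|\nabla w|+80\delta\int_EG\\
&\le\frac43\int_{\{G>\tau\}}|\nabla G|+82\,\delta\int_EG .
\end{align*}
Together with \eqref{e:mass} and \eqref{e:grad}, this gives
\begin{equation}\label{e:area}
\area(\Sigma\cap Z)\le C\,\delta^{-5/2}\sqrt{\log(1/\delta)} .
\end{equation}

\smallskip\noindent\textsc{Step 5:} \emph{Conclusion.}
The set $\Sigma\cap Z$ is closed. By \eqref{e:area}, there is a smooth function $V\ge200\delta^2\mathbf 1_Z$ on $\Sigma$ with
\[
\int_\Sigma V^{n/2}\le C\,\delta^{\,n-5/2}\sqrt{\log(1/\delta)} .
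\]
By Lemma~\ref{l:stable} and \eqref{e:Q}, Lemma~\ref{l:conformal} applies to $\Sigma$ and $V$. Since $n\ge3$, the right side is less than $\epsilon$ when $\delta$ is small.
\end{proof}

We now turn to manifolds with boundary. Let $M=\Int X$ with $X$ compact and oriented. Choose a compact domain $K$ such that $M\setminus\Int K\cong\partial X\times[0,\infty)$, and let $\pi$ denote the projection of this collar to $\partial X$. Suppose that $U$ is a compact smooth domain with $K\subset\Int U$, and that $Y$ is a component of $\partial X$. Then $U\cap(Y\times[0,\infty))$ is an oriented cobordism from $Y$ to a union of components $\Sigma_1,\dots,\Sigma_m$ of $\partial U$. Therefore
\begin{equation}\label{e:class}
[Y]=\sum_{i=1}^m\pi_*[\Sigma_i]\quad\text{in }H_n(Y;\bZ).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Given $\epsilon>0$, take $U$ and $\gamma$ from Theorem~\ref{D}. Continuous maps do not increase the $\ell^1$-seminorm on homology. So \eqref{e:class} and Theorem~\ref{t:integral} give
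\[
\|Y\|\le\sum_i\|\Sigma_i\|\le a_n^{-1}\int_{\partial U}(R_\gamma^-)^{n/2}\,dV_\gamma<a_n^{-1}\epsilon .
\]
As $\epsilon$ is arbitrary, $\|Y\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The manifold $Y=\partial X$ is an integral homology sphere with $(n-2)$-connected universal cover, and $\|Y\|=0$ by Theorem~\ref{B}. If $Y$ is rationally essential, then (b) holds. In that case $Y$ is not simply connected, so $M$ is not simply connected at infinity, and (a) fails. If $Y$ is not rationally essential, then it is simply connected by Proposition~\ref{p:sphere}. Then $M$ is contractible and simply connected at infinity, so (a) holds by \cite{Stallings}.

It remains to show that $Y$ is not rationally essential in cases (i) and (ii). Put $\Gamma=\pi_1(Y)$.

In case (i), every class in $H^n(\Gamma;\bR)$ is represented by a bounded cocycle, by Mineyev's theorem \cite{Mineyev}. Since $\|Y\|=0$, every such class vanishes on $c_*[Y]$.

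In case (ii), the usual $\mu$-bubble exhaustion (\cite[\S3.7]{GromovFour}, \cite[Proposition~3.1]{CMM}) gives a domain $U$ as in \eqref{e:class} whose boundary admits positive scalar curvature. Each map $c\circ\pi\colon\Sigma_i\to B\Gamma$ factors up to homotopy through $B\pi_1(\Sigma_i)$. By Theorem~\ref{t:inessential} and \eqref{e:class}, $c_*[Y]=0$ in $H_n(\Gamma;\bQ)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
By Theorem~\ref{B}, $\|\partial X\|=0$. The simplicial volume of a closed oriented $3$-manifold is proportional to the total volume of its hyperbolic pieces \cite{GromovVolume,Soma}, so there are none.

Suppose also that $\pi_1(\partial X)$ contains no $\bZ^2$. Then no prime summand of $\partial X$ contains an incompressible torus or is an aspherical Seifert manifold. By geometrization, the homology sphere $\partial X$ is a connected sum of spherical space forms, so it admits positive scalar curvature. A $3$-manifold of positive scalar curvature that bounds a compact contractible $4$-manifold is $\bS^3$ \cite[Corollary~2.3 and Proposition~4.2]{CMM}. By Freedman \cite{Freedman}, $X$ is homeomorphic to the $4$-disk.
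\end{proof}

Finally, we construct the examples. We run Kervaire's surgery argument \cite{Kervaire} on a manifold that already has positive scalar curvature.

\begin{proof}[Proof of Proposition~\ref{p:example}]
Higman's group is infinite, and has a presentation with four generators and four relators whose $2$-complex is aspherical and acyclic \cite{DV}. Thicken this complex to a spin $(n+1)$-manifold $W$ with handles of index at most two. Turning the handles upside down shows that $(W,\partial W)$ is $(n-2)$-connected. Thus $\pi_1(\partial W)$ is Higman's group, and $\pi_k(\partial W)=0$ for $2\le k\le n-3$. All the handles have codimension at least three. By Gajer \cite{Gajer}, $W$ has a metric of positive scalar curvature that is a product near $\partial W$.

Attach four $2$-handles to $W\times[0,1]$ along circles in $\Int W\times\{1\}$ representing the generators, with framings that extend the spin structure. The result $B_1$ is simply connected, and its only nonzero reduced homology group is $H_2(B_1)\cong\bZ^4$. Let $W_1\subset\partial B_1$ be the manifold obtained from $W\times\{1\}$ by these surgeries. Since $B_1$ arises from $W_1\times[0,1]$ by attaching $n$-handles, a basis of $H_2(B_1)=\pi_2(B_1)$ is represented by $2$-spheres in $\Int W_1$. As $W_1$ is spin and of dimension at least five, these spheres can be taken disjoint and embedded, with trivial normal bundles. Attaching $3$-handles along them gives a contractible $(n+2)$-manifold $B$.

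We have $\partial B=W\cup_{\partial W}X$, where $X$ is obtained from $W$ by interior surgeries on circles and $2$-spheres. The manifold $B$ arises from $X\times[0,1]$ by attaching handles of index at least $n-1\ge3$, so $X$ is simply connected. Since $\partial B$ is a homology sphere and $W$ is acyclic, $X$ is acyclic by Alexander duality. Hence $X$ is contractible. As $\partial X=\partial W$, we get $\pi_k(X,\partial X)=0$ for $3\le k\le n-2$.

The surgeries have codimension at least $n-1\ge3$. By \cite{GL}, $X$ has a metric of positive scalar curvature that is a product near the boundary. Attaching $\partial X\times[0,\infty)$ gives a complete metric of uniformly positive scalar curvature on $\Int X$. This manifold is not simply connected at infinity, so it is not homeomorphic to $\bR^{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023.

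\bibitem{BBH} B. Bleile, I. Bokor and J. A. Hillman, \emph{Poincar\'e duality complexes with highly connected universal cover}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{BFR} M. Bucher, S. Francaviglia and G. Rago, \emph{Angle cocycles, Euler characteristic, and simplicial volume of smooth manifolds}, arXiv:2610.32342.

\bibitem{Chen} S. Chen, \emph{Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

\bibitem{CLX} O. Chodosh, Y. Lai and K. Xu, \emph{3-manifolds with positive scalar curvature and bounded geometry}, preprint, 2025.

\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem{CMM} O. Chodosh, D. M\'aximo and A. Mukherjee, \emph{Complete Riemannian 4-manifolds with uniformly positive scalar curvature}, preprint, 2024.

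\bibitem{Crisp} J. Crisp, \emph{The decomposition of 3-dimensional Poincar\'e complexes}, Comment. Math. Helv. 75 (2000).

\bibitem{Deng} J. Deng, \emph{Locally conformally flat manifolds with positive scalar curvature: Kleinian groups, moduli spaces, and Euclidean rigidity}, arXiv:2609.02267.

\bibitem{Dunwoody} M. J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. 38 (1979).

\bibitem{DV} E. Dyer and A. T. Vasquez, \emph{Some small aspherical spaces}, J. Austral. Math. Soc. 16 (1973).

\bibitem{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

\bibitem{FM} K. Fujiwara and J. F. Manning, \emph{Simplicial volume and fillings of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Gajer} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987).

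\bibitem{GromovVolume} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).

\bibitem{GromovAsymptotic} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem{GromovFour} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{Kervaire} M. A. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969).

\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. 77 (1984).

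\bibitem{Lott} J. Lott, \emph{Remark about scalar curvature on certain noncompact manifolds}, arXiv:2601.02726.

\bibitem{Mineyev} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001).

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{OAI1} OpenAI, \emph{An integral scalar curvature bound for real simplicial volume}, preprint, October 5, 2026, \texttt{github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Rade} D. R\"ade, \emph{Scalar and mean curvature comparison via $\mu$-bubbles}, Calc. Var. Partial Differential Equations 62 (2023).

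\bibitem{RT} J. G. Ratcliffe and S. T. Tschantz, \emph{Some examples of aspherical 4-manifolds that are homology 4-spheres}, Topology 44 (2005).

\bibitem{Soma} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981).

\bibitem{Stallings} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962).

\bibitem{Swan} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois J. Math. 4 (1960).

\bibitem{Sweeney} P. Sweeney Jr., \emph{Positive curvature conditions on contractible manifolds}, arXiv:2507.15719.

\bibitem{Sweeney2} P. Sweeney Jr., \emph{Topology of tame contractible $n$-manifolds, $n=6,7$, with positive BiRicci curvature and Ricci lower bounds}, arXiv:2610.08686.

\bibitem{WangZhu} Z. Wang and J. Zhu, \emph{Quadratic scalar curvature decay and uniform positivity in dimensions four through seven}, arXiv:2609.03676.

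\bibitem{YanZhu} Z. Yan and X. Zhu, \emph{Topology of 3-manifolds with nonnegative scalar curvature and positive harmonic functions}, arXiv:2604.08285.

\bibitem{YouZhang} J. You and H. Zhang, \emph{Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\bibitem{Zhu} J. Zhu, \emph{Width estimate and doubly warped product}, Trans. Amer. Math. Soc. 374 (2021).

\end{thebibliography}

\end{document}
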